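\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Sharp Bounds on the Surface Tension]{Sharp Bounds on the Surface Tension for Phase Transitions in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We sharpen the bounds of Choksi, Fonseca, Lin and Venkatraman on the homogenized surface tension of an Allen--Cahn energy with a periodic weight. In every direction, their geodesic formula exceeds the surface tension by at least a constant times the variance of the weight, and this order is optimal. Hence the formula is exact in some direction only if the weight is constant, as they suggested. We then give upper and lower bounds that match, and we determine the closure of the set of surface tensions of all periodic media with prescribed volume fractions.

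\section{Introduction}

\subsection{The Setting and Statements of the Main Results}
Let $N\ge2$ and $W(t):=(1-t^2)^2$. This paper concerns the effective cost per unit area of an interface for the energy
\[
E(u;A):=\int_A\Big[a(x)W(u)+\frac12|\nabla u|^2\Big]dx .
\]
We use the following notation.
\begin{itemize}
\item \underline{Cubes:} For $\nu\in\Sph$, we write $\Sigma_\nu:=\nu^\perp$, we fix a unit cube $Q_\nu$ centered at $0$ with two faces parallel to $\Sigma_\nu$, and we set $\square_\nu:=Q_\nu\cap\Sigma_\nu$.
\item \underline{Averages:} $\av f$ is the mean of a periodic function $f$, and $\Var(a):=\av{(a-\av a)^2}$.
\item \underline{Profiles:} $q(z):=\tanh(\sqrt2z)$, so that $q'=\sqrt{2W(q)}$, and
\[
\Phi(t):=\int_0^t\sqrt{2W},\qquad c_W:=\Phi(1)-\Phi(-1)=\int_\RR2W(q(z))\,dz=\frac{4\sqrt2}{3}.
\]
\end{itemize}
Our hypotheses on the weight are:
\begin{itemize}
\item[(H1)] $a$ is measurable and $\ZZ^N$-periodic.
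\item[(H2)] $0<\theta\le a\le\Theta$.
\item[(H3)] $a$ is continuous.
\end{itemize}

Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let $u_\nu$ be the convolution of $\rho$ with $x\mapsto\operatorname{sign}(x\cdot\nu)$. Thus $u_\nu$ is a smooth function of $x\cdot\nu$, equal to $\pm1$ where $\pm x\cdot\nu\ge1$. With $\mathcal C(TQ_\nu):=u_\nu+H^1_0(TQ_\nu)$, the \emph{cell problem} and the \emph{surface tension} are
\begin{equation}\label{e.sigma}
M_T(\nu):=\min_{u\in\mathcal C(TQ_\nu)}E(u;TQ_\nu),\qquad \sigma(\nu):=\lim_{T\to\infty}\frac{M_T(\nu)}{T^{N-1}} .
\end{equation}
Under (H1)--(H2), Cristoferi, Fonseca, Hagerty and Popovici \cite[Theorem 1.6]{CFHP} proved that this limit exists, that the one-homogeneous extension of $\sigma$ is convex, and that $\sigma$ is the density of the $\Gamma$-limit of the rescaled energies. Since $W$ is even, so is $\sigma$. By truncation, minimizers in \eqref{e.sigma} take values in $[-1,1]$.

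Assume (H3) as well. Let $d$ be the distance for which a curve $\gamma$ has length $\int\sqrt{a(\gamma)}\,|\dot\gamma|$, and let $h_\nu(x):=\operatorname{sign}(x\cdot\nu)\,d(x,\Sigma_\nu)$. This function is Lipschitz, and (see \cite[Section 2.1]{CFLV})
\begin{equation}\label{e.h}
|\nabla h_\nu|=\sqrt a\ \text{ a.e.},\qquad \sqrt\theta\,|x\cdot\nu|\le|h_\nu(x)|\le\sqrt\Theta\,|x\cdot\nu| .
\end{equation}
Denote by $\underline\lambda(\nu)$ and $\overline\lambda(\nu)$ the lower and upper limits of $T^{1-N}E(q\circ h_\nu;TQ_\nu)$ as $T\to\infty$. Our starting point is the following result of Choksi, Fonseca, Lin and Venkatraman.

\begin{theorem}[{\cite[Theorem 1.2]{CFLV}}]\label{t.old}
Under (H1)--(H3), there are $\Lambda_0>0$ and $\lambda_0:\Sph\to[0,\Lambda_0]$ such that
\[
\overline\lambda(\nu)-\lambda_0(\nu)\le\sigma(\nu)\le\underline\lambda(\nu).
\]
\end{theorem}

The error $\lambda_0$ is defined through the unknown minimizers of the cell problem. Those authors suggest that $\lambda_0(\nu)=0$ for a single $\nu$ might force $a$ to be constant, and they ask whether either bound is close to sharp \cite[Section 1.3]{CFLV}.

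To state our first result we need two more quantities. The first is the \emph{equipartition defect}
\[
D(u;A):=\int_A\Big(\frac{|\nabla u|}{\sqrt2}-\sqrt{aW(u)}\Big)^2dx .
\]
The second is
\[
\varphi(\nu):=\sup\big\{\av\xi\cdot\nu:\ \xi\in L^\infty(\TT^N;\RR^N),\ \dv\xi=0,\ |\xi|\le\sqrt a\big\}.
\]
This is the dual form of the cell formula for the perimeter with weight $\sqrt a$ (see \cite{CT}). We use only its definition.

\begin{theorem}\label{t.gap}
Assume (H1)--(H3). There is $\kappa=\kappa(N,\Theta)>0$ such that the following hold for every $\nu\in\Sph$.
\begin{enumerate}
\item[(i)] $\underline\lambda(\nu)=\overline\lambda(\nu)=:\lambda(\nu)$, and $\frac\theta\Theta\lambda(\nu)\le c_W\varphi(\nu)$.
\item[(ii)] The surface tension satisfies
\begin{equation}\label{e.gap}
c_W\varphi(\nu)+\kappa\Var(a)\ \le\ \sigma(\nu)\ \le\ \lambda(\nu)-\kappa\Var(a).
\end{equation}
\item[(iii)] If $u_T$ are minimizers in \eqref{e.sigma}, then $\liminf\limits_{T\to\infty}T^{1-N}D(u_T;TQ_\nu)\ge\kappa\Var(a)$.
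\end{enumerate}
The order $\Var(a)$ is optimal on both sides of \eqref{e.gap}: there are a direction $\nu$ and smooth weights $\frac34\le a\le\frac54$, of arbitrarily small positive variance, for which $\lambda(\nu)-c_W\varphi(\nu)\le C\Var(a)$ with $C$ an absolute constant.
\end{theorem}

Together with Theorem \ref{t.old}, this gives $\lambda_0(\nu)\ge\kappa\Var(a)$ in every direction, which confirms the suggestion of \cite{CFLV}. A qualitative version holds in almost periodic media (Remark \ref{r.ap}).

Neither bound in \eqref{e.gap} determines $\sigma$. Our second result removes the error altogether, by replacing the eikonal equation with a Hamilton--Jacobi inequality on $\mathcal Z:=\TT^N\times[-1,1]$. Let $\mathcal S$ be the convex set of fields $\Psi\in C^1(\mathcal Z;\RR^N)$ such that
\begin{equation}\label{e.HJ}
\tfrac12|\partial_t\Psi(x,t)|^2+\dv_x\Psi(x,t)\le a(x)W(t)\quad\text{in }\mathcal Z .
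\end{equation}
For $\psi\in C^\infty(\mathcal Z)$ with $\partial_t\psi>0$, set
\[
J_\nu(\psi):=\int_{\mathcal Z}\Big[a(x)W(t)\,\partial_t\psi+\frac{|\nu-\nabla_x\psi|^2}{2\,\partial_t\psi}\Big]dx\,dt .
\]

\begin{theorem}\label{t.exact}
Assume (H1)--(H3). For every $\nu\in\Sph$,
\[
\sup_{\Psi\in\mathcal S}\ \nu\cdot\av{\Psi(\cdot,1)-\Psi(\cdot,-1)}\ =\ \sigma(\nu)\ =\ \inf_{\partial_t\psi>0}J_\nu(\psi).
\]
\end{theorem}

Both problems are convex and posed on a fixed compact set. Each $\Psi$ gives a lower bound in all directions at once, each $\psi$ gives an upper bound, and the two can be made arbitrarily close.

Finally, we identify the best bounds available when the geometry of the medium is unknown. By a \emph{medium} we mean a measurable function $a$, bounded between positive constants, that is $L\ZZ^N$-periodic for some $L\in\mathbb N$. The dilation $a\mapsto L^2a(L\,\cdot)$ restores (H1) and multiplies $\sigma$, $\lambda$ and $\varphi$ by $L$. A subscript indicates the dependence on $a$. The \emph{law} of $a$ is the distribution of its values over a period cell; for a mixture of finitely many materials, it records their volume fractions.

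\begin{theorem}\label{t.opt}
\begin{enumerate}
\item[(i)] Let $\mu$ be a probability measure with compact support in $(0,\infty)$, with mean $m$ and with $\theta=\min\supp\mu$. The closure in $C(\Sph)$ of $\{\sigma_a: a\text{ is a medium with law }\mu\}$ consists exactly of the norms $\gamma$ such that
\[
c_W\sqrt\theta\le\gamma(\nu)\le c_W\sqrt m\qquad\text{for all }\nu\in\Sph .
\]
\item[(ii)] Let $0<\theta<\Theta$. As $a$ ranges over continuous media satisfying (H2) and $\nu$ over $\Sph$, the closure of the set of pairs $(\sigma_a(\nu),\lambda_a(\nu))$ is
\[
\big\{(s,l):\ c_W\sqrt\theta\le s\le c_W\sqrt\Theta,\quad s\le l\le c_W\Theta/\sqrt\theta\big\}.
\]
\end{enumerate}
\end{theorem}

By (ii) and dilation, the factor $\theta/\Theta$ in Theorem \ref{t.gap} cannot be replaced by any larger function of the contrast. In Theorem \ref{t.opt} the period is free. We do not determine the corresponding sets for a prescribed period, nor the best value of $\kappa$.

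\subsection{Motivation and Connections to Earlier Work}
For $|u|\le1$, completing the square as in \cite{MM} gives
\begin{equation}\label{e.square}
E(u;A)=D(u;A)+\int_A\sqrt a\,|\nabla\Phi(u)|\,dx .
\end{equation}
When $a$ is constant, a planar profile makes $D$ vanish and minimizes the last integral. For general $a$, the profile $q\circ h_\nu$ still makes $D$ vanish, and this motivates Theorem \ref{t.old}.

As reported in \cite[Section 1.3]{CFLV}, Feldman and Morfe observed that if $\nu\in\mathbb Q^N\cap\Sph$ and the geodesic formula is exact, then $q\circ h_\nu$ is a minimizer on a strip. Then $h_\nu$ is harmonic, and $a$ is constant. We know of no earlier result for irrational directions, and of no quantitative one. Our proof of Theorem \ref{t.gap} makes the link with harmonic functions local and stable. The quantities $c_W\varphi$ and $c_W\sqrt{\av a}$ are known to govern the limits of very large and very small period, respectively; see \cite{ABC,CFG2} and \cite{CFG1,MW}. For the regularity of surface tensions, see \cite{FM}.

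Inequality \eqref{e.HJ} is the De Donder--Weyl inequality of classical field theory. Its use for lower bounds is the calibration method of Alberti, Bouchitt\'e and Dal Maso \cite{ABD}, and Bouchitt\'e and Fragal\`a \cite{BF} proved that there is no duality gap for boundary value problems on bounded domains. The functional $J_\nu$ is a hodograph transform of the Percival-type Lagrangian that Morfe \cite{Morfe} used for weights in the gradient term. The new part of Theorem \ref{t.exact} is the exact dual cell formula for $\sigma$.

Theorem \ref{t.opt}(i) solves a G-closure problem. Braides and Kreutz \cite{BK} solved its analogue for lattice spin systems. For two-phase metrics in the continuum, which in the plane correspond to sharp interfaces, Davini and Ponsiglione \cite{DP} obtained partial bounds. The idea of creating a norm from cheap planes in an expensive background comes from \cite{BBF,AI,BK}.

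\subsection{Outline of the Proofs and Discussion}
The heart of Theorem \ref{t.gap} is Proposition \ref{p.trade}, which says that no competitor can nearly minimize $E$ and nearly satisfy equipartition at once. It rests on two local facts. First, if a function does both on a ball where it changes phase, then $\sqrt a$ is close there to $|\nabla H|$ for a harmonic $H$. Second, a periodic $\sqrt a$ cannot be closer to $|\nabla H|$ than a multiple of $\Var(a)^{1/2}$. We apply the proposition to $q\circ h_\nu$ for the upper bound and to minimizers for the lower bound. The position of the interface plays no role, and this is why irrational directions need no special treatment.

Theorem \ref{t.exact} follows from the divergence theorem, an averaging argument and the Hahn--Banach theorem. For Theorem \ref{t.opt} we use two length scales. Mixing far below the width of the interface averages $a$, and slabs far thicker than that width create the anisotropy.

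\section{Basic Properties of \texorpdfstring{$\sigma$ and $\lambda$}{sigma and lambda}}

We assume (H1)--(H2) until Section \ref{s.opt}, and (H3) wherever $h_\nu$ appears. By dilation, the lemmas of this section hold for any period.

\begin{lemma}\label{l.avg}
If $\xi\in L^\infty(\TT^N;\RR^N)$ is divergence free and $g\in C_c(\RR)$, then
\[
\lim_{T\to\infty}T^{1-N}\int_{TQ_\nu}(\xi\cdot\nu)\,g(x\cdot\nu)\,dx=\big(\av\xi\cdot\nu\big)\int_\RR g .
\]
\end{lemma}

\begin{proof}
For periodic $f$, set $I_T(f):=T^{1-N}\int_{TQ_\nu}f(x)g(x\cdot\nu)\,dx$. Covering by unit cubes gives $|I_T(f)|\le C\|f\|_{L^2(\TT^N)}$ for $T\ge1$. Also $I_T(1)\to\int g$, and $I_T(e^{2\pi ik\cdot x})\to0$ if $k\in\ZZ^N$ is not parallel to $\nu$. Since $k\cdot\hat\xi(k)=0$, the Fourier coefficients of $\xi\cdot\nu$ vanish at all nonzero $k$ parallel to $\nu$. We conclude by approximating $\xi\cdot\nu$ by its Fourier sums.
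\end{proof}

\begin{lemma}\label{l.MM}
If $u_T$ are minimizers in \eqref{e.sigma}, then
\[
\sigma(\nu)\ge c_W\varphi(\nu)+\limsup_{T\to\infty}T^{1-N}D(u_T;TQ_\nu).
\]
In particular, $\sigma(\nu)\ge c_W\varphi(\nu)\ge c_W\sqrt\theta$.
\end{lemma}

\begin{proof}
Let $\xi$ be admissible in the definition of $\varphi$. By \eqref{e.square}, and because $\Phi(u_T)-\Phi(u_\nu)\in H^1_0(TQ_\nu)$,
\[
M_T(\nu)-D(u_T;TQ_\nu)\ge\int_{TQ_\nu}\xi\cdot\nabla\Phi(u_T)=\int_{TQ_\nu}\xi\cdot\nabla\Phi(u_\nu).
\]
Now $\nabla\Phi(u_\nu)=g(x\cdot\nu)\nu$ with $\int g=c_W$, so Lemma \ref{l.avg} applies. For the last assertion, take $\xi\equiv\sqrt\theta\,\nu$.
\end{proof}

The next lemma is a variant of the small-period results in \cite{CFG1,MW}.

\begin{lemma}\label{l.weak}
Let $a_n$ and $a$ satisfy (H1)--(H2), with $\av{a_n}=\av a$ and $a_n\rightharpoonup a$ weakly-$*$ in $L^\infty$. Then $\sigma_{a_n}\to\sigma_a$ uniformly on $\Sph$.
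\end{lemma}

\begin{proof}
Let $\chi_n$ be the periodic mean-zero solution of $\Delta\chi_n=a_n-a$. For $p>N$, the $\chi_n$ converge weakly to $0$ in $W^{2,p}(\TT^N)$, so $\ve_n:=\|\nabla\chi_n\|_\infty\to0$. If $u\in\mathcal C(TQ_\nu)$ and $|u|\le1$, then integration by parts gives
\[
\Big|\int_{TQ_\nu}(a_n-a)W(u)\Big|\le\ve_n\int_{TQ_\nu}|W'(u)||\nabla u|+\ve_n\int_{\partial(TQ_\nu)}W(u_\nu).
\]
The boundary term is $O(T^{N-2})$, and $|W'(u)||\nabla u|\le C(\theta)\big(\theta W(u)+\frac12|\nabla u|^2\big)$. Hence $\sigma_{a_n}\le(1+C\ve_n)\sigma_a$ and $\sigma_a\le(1+C\ve_n)\sigma_{a_n}$.
\end{proof}

\begin{lemma}\label{l.lambda}
We have $\underline\lambda(\nu)=\overline\lambda(\nu)\le c_W\Theta/\sqrt\theta$.
\end{lemma}

\begin{proof}
By \eqref{e.h}, the energy density of $q\circ h_\nu$ is $2aW(q\circ h_\nu)$. For $y\in\RR^N$, put
\[
F(y):=\int_\RR2a(y+s\nu)\,W\big(q\big(d(y+s\nu,\,y+\Sigma_\nu)\big)\big)\,ds .
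\]
The integrand is continuous and $\ZZ^N$-periodic in $y$, and it is at most $2\Theta W(q(\sqrt\theta s))$. So $F$ is continuous and periodic, and $F\le c_W\Theta/\sqrt\theta$. Moreover,
\[
T^{1-N}E(q\circ h_\nu;TQ_\nu)=T^{1-N}\int_{T\square_\nu}F\,d\mathcal H^{N-1}+o(1).
\]
These averages converge when $F$ is replaced by $e^{2\pi ik\cdot y}$. By uniform approximation, they converge for $F$.
\end{proof}

\section{The Cost of Equipartition}\label{s.cost}

The first proposition does not use periodicity.

\begin{proposition}\label{p.local}
Let $R\ge1$, and let $B_1\subset B_R\subset B_{2R}$ be concentric balls. Let $u\in H^1(B_{2R})$ satisfy $|u|\le1$ and $\int_{B_1}u=0$. Then there are $v\in u+H^1_0(B_{2R})$ and a harmonic function $H$ on $B_R$ such that
\[
\big\||\nabla H|-\sqrt a\big\|_{L^2(B_R)}^2\le C\big[E(u;B_{2R})-E(v;B_{2R})+D(u;B_{2R})\big],
\]
where $C=C(N,R,\Theta)$.
\end{proposition}

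\begin{proof}
Let $K:=9\Theta$, and let $v\in u+H^1_0(B_{2R})$ solve the linear equation
\begin{equation}\label{e.v}
-\Delta v+Kv=Ku-aW'(u)\quad\text{in }B_{2R}.
\end{equation}

\textbf{Step A:} $v$ stays away from the wells. Since $W'(u)=-4u(1-u^2)$,
\[
(-\Delta+K)(1\mp v)=(1\mp u)\big(K\mp4au(1\pm u)\big)\ge\Theta(1\mp u)\ge0 .
\]
Also $1\mp v\ge0$ on $\partial B_{2R}$. If $G$ is the Dirichlet Green function of $-\Delta+K$ on $B_{2R}$, the maximum principle gives
\[
1\mp v(x)\ge\Theta\int_{B_{2R}}G(x,y)\,(1\mp u(y))\,dy .
\]
Thus $|v|\le1$. The function $G$ has a positive lower bound on $B_R\times B_1$, and $\int_{B_1}(1\mp u)=|B_1|$. By \eqref{e.v}, $|\Delta v|\le C$. Using interior estimates for the gradient, we obtain $c=c(N,R,\Theta)>0$ such that
\begin{equation}\label{e.away}
|v|\le1-c\quad\text{and}\quad|\nabla v|\le C\qquad\text{in }B_R .
\end{equation}

\textbf{Step B:} $v$ is close to $u$. On $[-1,1]$ we have $aW''\le K$, so
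\[
aW(v)\le aW(u)+aW'(u)(v-u)+\tfrac K2(v-u)^2 .
\]
Also $\frac12|\nabla v|^2-\frac12|\nabla u|^2=\nabla v\cdot\nabla(v-u)-\frac12|\nabla(v-u)|^2$. We add these, integrate, and test \eqref{e.v} with $v-u$, to get
\[
\frac12\int_{B_{2R}}\big[|\nabla(v-u)|^2+K(v-u)^2\big]\le E(u;B_{2R})-E(v;B_{2R}).
\]
Let $\ve^2:=E(u;B_{2R})-E(v;B_{2R})+D(u;B_{2R})$. Then $\|v-u\|_{H^1(B_{2R})}\le C\ve$. As $\sqrt W$ is Lipschitz on $[-1,1]$, the triangle inequality in $L^2$ gives $D(v;B_{2R})\le C\ve^2$.

\textbf{Step C:} the harmonic function. On $B_R$, let $w:=q^{-1}(v)\in H^2(B_R)$. We have $\nabla v=\sqrt{2W(v)}\,\nabla w$, and so $D(v;B_R)=\int_{B_R}W(v)(|\nabla w|-\sqrt a)^2$. By \eqref{e.away},
\begin{equation}\label{e.w}
|\nabla w|\le C\ \text{ in }B_R,\qquad\big\||\nabla w|-\sqrt a\big\|_{L^2(B_R)}\le C\ve .
\end{equation}
Next, $\Delta v=\sqrt{2W(v)}\,\Delta w+W'(v)|\nabla w|^2$. Together with \eqref{e.v}, this gives
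\[
\sqrt{2W(v)}\,\Delta w=W'(v)\big(a-|\nabla w|^2\big)+a\big(W'(u)-W'(v)\big)+K(v-u).
\]
Hence $\|\Delta w\|_{L^2(B_R)}\le C\ve$. The harmonic function $H\in w+H^1_0(B_R)$ therefore satisfies $\|\nabla(w-H)\|_{L^2(B_R)}\le C\ve$, and \eqref{e.w} finishes the proof.
\end{proof}

We now bring in periodicity.

\begin{lemma}\label{l.harm}
If $H$ is harmonic in a ball $B$ of radius $7\sqrt N$, then
\[
\Var(a)\le C(N,\Theta)\,\big\||\nabla H|-\sqrt a\big\|_{L^2(B)}^2 .
\]
\end{lemma}

\begin{proof}
Let $r:=\sqrt N$ and $Q:=(-\frac12,\frac12)^N$. After translating $a$, we may take $B=B_{7r}(0)$. Call $\ve$ the norm on the right. Since $\Var(a)\le\Theta^2$, we may assume $\ve\le1$. Interior estimates then give $|\nabla H|\le C$ in $B_{6r}$, so $g:=|\nabla H|^2$ satisfies
\begin{equation}\label{e.g}
\|g-a\|_{L^2(B_{6r})}\le C\ve,\qquad\Delta g=2|D^2H|^2 .
\end{equation}

Take $\eta\in C_c^\infty(B_{5r};[0,1])$ with $\eta=1$ on $B_{4r}$, and let $\chi:=\eta*\mathbf 1_Q$. Then $\chi\ge0$ is supported in $B_{6r}$ and equals $1$ on $B_{3r}$. By periodicity $a*\mathbf 1_Q\equiv\av a$, so $\int a\,\Delta\chi=\av a\int\Delta\eta=0$. Therefore
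\[
2\int_{B_{3r}}|D^2H|^2\le\int\chi\,\Delta g=\int(g-a)\,\Delta\chi\le C\ve .
\]
Since $|D^2H|^2$ is subharmonic, it follows that $0\le\Delta g\le C\ve$ pointwise in $B_{2r}$.

Let $\omega:=\mathbf 1_{B_1}/|B_1|$. The bound on $\Delta g$ gives $|g*\omega-g|\le C\ve$ in $Q$. With \eqref{e.g}, we get $\|a-a*\omega\|_{L^2(Q)}\le C\ve$. For $k\in\ZZ^N\setminus\{0\}$, the number $\hat\omega(k)=\int\omega(x)\cos(2\pi k\cdot x)\,dx$ is less than $1$, and it tends to $0$ as $|k|\to\infty$. So $1-\hat\omega(k)\ge c(N)>0$, and Parseval's identity gives $\Var(a)\le C\ve^2$.
\end{proof}

\begin{proposition}\label{p.trade}
There is $\kappa=\kappa(N,\Theta)>0$ such that, for every $\nu$ and every family $u_T\in\mathcal C(TQ_\nu)$ with $|u_T|\le1$,
\[
\liminf_{T\to\infty}T^{1-N}\big[E(u_T;TQ_\nu)+D(u_T;TQ_\nu)\big]\ge\sigma(\nu)+\kappa\Var(a).
\]
\end{proposition}

\begin{proof}
Let $R:=7\sqrt N$, $T\ge2$ and $T':=T+4R+2$. Let $u$ be the extension of $u_T$ by $u_\nu$ to $\RR^N$. Choose $n\ge(T/4R)^{N-1}$ points $y_j$ in the closure of $T\square_\nu$, at mutual distance at least $4R$.

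The function $s\mapsto\int_{B_1(y_j+s\nu)}u$ is continuous and equals $\pm|B_1|$ at $s=\pm(T/2+1)$. So it vanishes at some $s_j$ between these values. The balls $B^j:=B_{2R}(y_j+s_j\nu)$ are disjoint and lie in $T'Q_\nu$. By Proposition \ref{p.local} and Lemma \ref{l.harm}, there are $v_j\in u+H^1_0(B^j)$ and $c=c(N,\Theta)>0$ with
\[
E(v_j;B^j)\le E(u;B^j)+D(u;B^j)-c\Var(a).
\]
Replacing $u$ by $v_j$ in each $B^j$ produces an element of $\mathcal C(T'Q_\nu)$. Hence
\[
M_{T'}(\nu)\le E(u;T'Q_\nu)+D(u;T'Q_\nu)-n\,c\Var(a).
\]
On the shell $T'Q_\nu\setminus TQ_\nu$ we have $u=u_\nu$, so there $D\le E=O(T^{N-2})$. Dividing by $T^{N-1}$ gives the claim with $\kappa:=c\,(4R)^{1-N}$.
\end{proof}

\section{The Proof of Theorem \ref{t.gap}}

\begin{proof}[Proof of Theorem \ref{t.gap}]
Part (i) follows from Lemma \ref{l.lambda} and $\varphi\ge\sqrt\theta$. Applying Proposition \ref{p.trade} to minimizers gives (iii). Then Lemma \ref{l.MM} gives the lower bound in \eqref{e.gap}.

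For the upper bound, \eqref{e.h} allows us to apply Lemma \ref{l.bc} to $q\circ h_\nu$, whose defect vanishes. The resulting $u_T$ satisfy $T^{1-N}E(u_T;TQ_\nu)\to\lambda(\nu)$ and $D(u_T;TQ_\nu)=O(T^{N-2})$. By Proposition \ref{p.trade}, $\lambda(\nu)\ge\sigma(\nu)+\kappa\Var(a)$.

It remains to prove optimality. Let $0<\delta\le\frac14$, let $n\ge\delta^{-2}$ be an integer, and put
\[
a(x):=1+\delta\cos(2\pi nx_1),\qquad\nu:=\frac{e_1+e_2}{\sqrt2},\qquad f(x_1):=\sqrt{a(x)-\tfrac12}.
\]
Then $\Var(a)=\delta^2/2$. By Jensen's inequality and Taylor's formula, $c:=\sqrt2\av f$ satisfies $1-C\delta^2\le c\le1$; also $c\ge2^{-1/2}$. The field $\xi:=e_1/\sqrt2+f(x_1)e_2$ is divergence free and $|\xi|=\sqrt a$. Thus $\varphi(\nu)\ge(1+c)/2\ge1-C\delta^2$.

Next, $w(x):=\av f\,x_2+\int_0^{x_1}f$ satisfies $|\nabla w|\le\sqrt a$ and $|w-c\,x\cdot\nu|\le1/n$. Since $w$ is $1$-Lipschitz for $d$, we get $|h_\nu(x)|\ge c|x\cdot\nu|-2/n$. The mean of $a$ on each plane parallel to $\Sigma_\nu$ is $1$, so
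\[
\lambda(\nu)\le\int_\RR2W\big(q\big((c|s|-2/n)_+\big)\big)\,ds=\frac{c_W}{c}+\frac{8}{cn}\le c_W+C\delta^2 .
\]
Hence $\lambda(\nu)-c_W\varphi(\nu)\le C\delta^2$.
\end{proof}

\begin{remark}
The proof of the upper bound applies to any Lipschitz solution of $|\nabla h|=\sqrt a$ with $\operatorname{sign}(x\cdot\nu)h(x)\ge c|x\cdot\nu|-C$. So the geodesic formula cannot be made exact by shifting or bending the plane $\Sigma_\nu$. The lower bound in \eqref{e.gap} and part (iii) do not use (H3).
\end{remark}

\begin{remark}\label{r.ap}
Let $a$ be Bohr almost periodic and nonconstant, and assume (H2). We claim that there is $\kappa(a)>0$ with
\[
\liminf_{T\to\infty}T^{1-N}M_T(\nu)\le\underline\lambda(\nu)-\kappa(a)\qquad\text{for all }\nu .
\]
The proofs above give this, once Lemma \ref{l.harm} is replaced by the following fact: for some $R\ge1$, the norm $\||\nabla H|-\sqrt a\|_{L^2(B_R(z))}$ has a positive lower bound over all $z$ and all harmonic $H$.

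If the fact were false, there would be $z_n$ and $H_n$ for which this norm on $B_n(z_n)$ is at most $1/n$. Along a subsequence, $a(z_n+\cdot)\to\tilde a$ uniformly, and $\nabla H_n(z_n+\cdot)\to\nabla H$ locally uniformly, with $H$ harmonic in $\RR^N$ and $|\nabla H|^2=\tilde a$. By Liouville's theorem $\tilde a$ is constant. But $\tilde a$ has the same oscillation as $a$, a contradiction.
\end{remark}

\section{The Proof of Theorem \ref{t.exact}}

We start with the upper bound, which does not need (H3).

\begin{lemma}\label{l.upper}
Under (H1)--(H2), we have $\sigma(\nu)\le J_\nu(\psi)$ for every $\psi\in C^\infty(\mathcal Z)$ with $\partial_t\psi>0$. In particular, $\sigma(\nu)\le c_W\sqrt{\av a}$.
\end{lemma}

\begin{proof}
Let $U(x,\cdot)$ be the inverse of $\psi(x,\cdot)$, extended by $-1$ to the left and by $1$ to the right. For $s\in\RR$, the function $u^s(x):=U(x,x\cdot\nu-s)$ is Lipschitz and satisfies the hypothesis of Lemma \ref{l.bc}. Where $|u^s|<1$, we have $\nabla u^s=(\nu-\nabla_x\psi)/\partial_t\psi$.

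So the energy density of $u^s$ is $e(x,x\cdot\nu-s)$, where $e(x,r)=0$ if $|U(x,r)|=1$, and otherwise
\[
e(x,r):=a(x)W(t)+\frac{|\nu-\nabla_x\psi(x,t)|^2}{2(\partial_t\psi(x,t))^2},\qquad t=U(x,r).
\]
The function $j(x):=\int_\RR e(x,r)\,dr$ is periodic, and the substitution $r=\psi(x,t)$ shows that $\av j=J_\nu(\psi)$. Let $K:=\|\psi\|_\infty$ and $S>0$. By Lemma \ref{l.bc}, Fatou's lemma and a covering by unit cubes,
\begin{align*}
S\sigma(\nu)&\le\liminf_{T\to\infty}T^{1-N}\int_0^SE(u^s;TQ_\nu)\,ds\\
&\le\liminf_{T\to\infty}T^{1-N}\int_{TQ_\nu\cap\{-K\le x\cdot\nu\le S+K\}}j\,dx\le\big(S+2K+2\sqrt N\big)\av j .
\end{align*}
Letting $S\to\infty$ proves the first claim. For the second, take $\psi=\psi(t)$ with $\psi'=(2\av aW+\delta)^{-1/2}$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exact}]
Let $P:=\inf J_\nu$. In view of Lemma \ref{l.upper}, it suffices to show that the supremum in the theorem is at most $\sigma(\nu)$ and at least $P$.

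\textbf{Step A:} each $\Psi\in\mathcal S$ gives a lower bound. Let $\Psi^\pm:=\Psi(\cdot,\pm1)$. By \eqref{e.HJ}, $\dv\Psi^\pm\le0$, and so $\dv\Psi^\pm=0$ by periodicity. If $u\in\mathcal C(TQ_\nu)$ and $|u|\le1$, then
\[
\dv[\Psi(x,u)]=\dv_x\Psi+\partial_t\Psi\cdot\nabla u\le aW(u)+\tfrac12|\nabla u|^2 .
\]
The divergence theorem gives $M_T(\nu)\ge\int_{TQ_\nu}\dv[\Psi(x,u_\nu)]$. Now write
\[
\Psi(x,u_\nu)=\tfrac{1+u_\nu}{2}\Psi^++\tfrac{1-u_\nu}{2}\Psi^-+Y .
\]
The field $Y$ is bounded and vanishes for $|x\cdot\nu|\ge1$, so $\int_{TQ_\nu}\dv Y=O(T^{N-2})$. The other two terms have total divergence $\frac12(\Psi^+-\Psi^-)\cdot\nabla u_\nu$. By Lemma \ref{l.avg}, $\sigma(\nu)\ge\nu\cdot\av{\Psi^+-\Psi^-}$.

\textbf{Step B:} separation. In the Banach space $X:=C(\mathcal Z;\RR^N\times\RR)$, consider
\[
\mathcal U:=\{(p,r):r>0\},\qquad\mathcal V:=\{(\nu-\nabla_x\psi,\partial_t\psi):\psi\in C^\infty(\mathcal Z)\}.
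\]
On the open cone $\mathcal U$, the functional $F(p,r):=\int_{\mathcal Z}[aWr+|p|^2/(2r)]$ is continuous, convex and positively one-homogeneous. Moreover $P=\inf_{\mathcal U\cap\mathcal V}F$. So the open convex cone $\mathcal K:=\{(z,\alpha):z\in\mathcal U,\ \alpha>F(z)\}$ does not meet the affine space $\mathcal V\times\{P\}$.

By the Hahn--Banach theorem, there are $\ell\in X^*$ and $\beta,c\in\RR$ such that
\[
\beta\alpha-\ell(z)>c\ge\beta P-\ell(z')\qquad\text{for }(z,\alpha)\in\mathcal K,\ z'\in\mathcal V .
\]
Taking $z=z'=(\nu,1)$ shows that $\beta>0$, and we normalize $\beta=1$. Since $\mathcal K$ is a cone, $c\le0$ and $\ell\le F$ on $\mathcal U$. Therefore $\ell\ge P$ on $\mathcal V$, which forces $\ell$ to be constant on $\mathcal V$.

Write $\ell(p,r)=\int p\cdot d\xi-\int r\,d\zeta$, with finite Radon measures $\xi,\zeta$ on $\mathcal Z$, and extend these by zero to $\TT^N\times\RR$. The last two facts say that
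\begin{equation}\label{e.dual}
\nu\cdot\xi(\mathcal Z)\ge P,\qquad\dv_x\xi+\partial_t\zeta=0\ \text{ in }\mathcal D'(\TT^N\times\RR).
\end{equation}

\textbf{Step C:} smoothing. Let $\varrho_\ve$ be a standard mollifier of radius $\ve$ on $\TT^N\times\RR$, and put $\xi_\ve:=\varrho_\ve*\xi$ and $\zeta_\ve:=\varrho_\ve*\zeta$. Fix $(x,t)$ with $|t|\le1+\ve$, and let $\varrho$ be the restriction of $\varrho_\ve((x,t)-\cdot)$ to $\mathcal Z$. We use $\ell\le F$ with $p=\xi_\ve(x,t)\,\varrho$ and $r=\varrho+\delta$, and let $\delta\to0$. This yields
\[
\tfrac12|\xi_\ve(x,t)|^2-\zeta_\ve(x,t)\le\int_{\mathcal Z}a(y)W(s)\varrho(y,s)\,dy\,ds .
\]
Let $\omega$ be the modulus of continuity of $a$. On the support of $\varrho$ we have $a(y)\le(1+\omega(\ve)/\theta)\,a(x)$. There also $|t|\le|s|+\ve$ and $|s|\le1$, whence $0\le1-s^2\le(1+\ve)^2-t^2$. With $\Gamma_\ve:=(1+\omega(\ve)/\theta)(1+\ve)^4$, we obtain
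\begin{equation}\label{e.moll}
\tfrac12|\xi_\ve(x,t)|^2-\zeta_\ve(x,t)\le\Gamma_\ve\,a(x)\,W\Big(\frac t{1+\ve}\Big).
\end{equation}

For $(x,t)\in\mathcal Z$, define
\[
\Psi(x,t):=\frac1{\Gamma_\ve}\int_{-1-\ve}^{(1+\ve)t}\xi_\ve(x,s)\,ds .
\]
By \eqref{e.dual}, $\dv_x\Psi=-\Gamma_\ve^{-1}\zeta_\ve(x,(1+\ve)t)$. Since $(1+\ve)^2\le\Gamma_\ve$, we also have $|\partial_t\Psi|^2\le\Gamma_\ve^{-1}|\xi_\ve(x,(1+\ve)t)|^2$. So \eqref{e.moll} shows that $\Psi\in\mathcal S$. Finally,
\[
\nu\cdot\av{\Psi(\cdot,1)-\Psi(\cdot,-1)}=\Gamma_\ve^{-1}\,\nu\cdot\xi(\mathcal Z)\ge\Gamma_\ve^{-1}P,
\]
and $\Gamma_\ve\to1$ as $\ve\to0$.
\end{proof}

\begin{remark}
Fields of the form $\Psi=\Phi(t)\xi(x)$, with $\dv\xi=0$ and $|\xi|\le\sqrt a$, reproduce the Modica--Mortola bound. By Theorem \ref{t.gap}, they never suffice when $a$ is nonconstant. The argument of \cite{CFLV} corresponds to the choice $\Phi(t)\nabla h_\nu(x)$, and the error $\lambda_0$ comes from the divergence of this field.
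\end{remark}

\section{The Proof of Theorem \ref{t.opt}}\label{s.opt}

\begin{proof}[Proof of Theorem \ref{t.opt}(i)]
By Lemmas \ref{l.MM} and \ref{l.upper}, each $\sigma_a$ is a norm satisfying the stated bounds, and so is every uniform limit. Conversely, let $\gamma=c_Wg$ be such a norm. If $m=\theta$ there is nothing to prove, so let $m>\theta$. Replacing $g$ by $(1-\delta)g+\delta\sqrt m\,|\cdot|$ with $\delta$ small, we may assume that $g^2>\theta_1$ on $\Sph$ for some $\theta_1>\theta$. Fix $\ve\in(0,1)$.

\textbf{Step A:} a medium made of slabs. Choose pairwise nonparallel primitive vectors $k_1,\dots,k_J\in\ZZ^N$ such that, with $\nu_j:=k_j/|k_j|$, every unit vector lies within $\ve$ of some $\pm\nu_j$. Put $g_j:=g(\nu_j)$. The image of $\Sigma_{\nu_j}$ in $\TT^N$ is $\Pi_j:=\{x:k_j\cdot x\in\ZZ\}$.

The set $\bigcup_{i\ne j}\Pi_i\cap\Pi_j$ is a finite union of tori of dimension $N-2$. So there is $\eta\in C^\infty(\TT^N;[0,1])$ whose support avoids this set, and which equals $1$ on an open set $\mathcal O$ covering at least a fraction $1-\ve$ of the area of each $\Pi_j$.

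For small $\tau>0$, let $S_j:=\{x:\dist(k_j\cdot x,\ZZ)<\tau\}$, so that $|S_j|=2\tau$. By compactness, the sets $S_j\cap\supp\eta$ are pairwise disjoint once $\tau$ is small. Define
\[
b:=g_j^2\ \text{ on }A_j:=S_j\cap\mathcal O,\qquad b:=m'\ \text{ on }A_0:=\TT^N\setminus\bigcup_{j\ge1}A_j,
\]
where $m'$ is determined by $\av b=m$. Then $m\le m'\le m+O(\tau)$. Here and below, $O(\tau)$ may depend on $\ve$, but not on $\nu$ or $L$. We write $b_L:=b(\cdot/L)$.

\textbf{Step B:} the lower bound. Given $\nu$, choose $p\in\RR^N$ with $p\cdot\nu=g(\nu)$ and $|p\cdot e|\le g(e)$ for all $e$. Then $|p|\le\sqrt m$. Let $\beta$ be the $1$-periodic function with $\beta(0)=0$ and $\beta'=\mathbf 1_{\{\dist(\cdot,\ZZ)<\tau\}}-2\tau$, so that $|\beta|\le\tau$. Set
\[
f_j(x):=\eta(x)\frac{\beta(k_j\cdot x)}{|k_j|},\qquad\xi:=p-\sum_{j=1}^J\big[(\nu_j\cdot\nabla f_j)\,p-(p\cdot\nabla f_j)\,\nu_j\big].
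\]
Each bracket is divergence free and has mean zero. Thus $\dv\xi=0$ and $\av\xi=p$. Since $\nabla f_j=\eta\mathbf 1_{S_j}\nu_j+O(\tau)$,
\[
\xi=p-\sum_{j=1}^J\eta\mathbf 1_{S_j}\big(p-(p\cdot\nu_j)\nu_j\big)+O(\tau).
\]
At each point at most one term of this sum is nonzero. So $|\xi|\le|p|+O(\tau)$ almost everywhere, and $|\xi|\le|p\cdot\nu_j|+O(\tau)$ on $A_j$. Consequently $|\xi|\le(1+O(\tau))\sqrt b$. Applying Lemma \ref{l.MM} with a multiple of $\xi(\cdot/L)$, we find for $\tau$ small that
\begin{equation}\label{e.low}
\sigma_{b_L}\ge\gamma-\ve\quad\text{on }\Sph,\ \text{for every }L .
\end{equation}
We fix such a $\tau$, small enough that also
\begin{equation}\label{e.tau}
m'-m\le\alpha\,(m-\theta_1),\qquad\text{where }\alpha:=\mu([\theta,\theta_1])>0 .
\end{equation}
In particular $m'\le2m$.

\textbf{Step C:} the upper bound. Let $\bar b_j(s)$ be the mean of $b$ over $\Pi_j+s\nu_j$. The set $A_j$ is open and contains $\Pi_j\cap\mathcal O$, so $\limsup_{s\to0}\bar b_j(s)\le g_j^2+2\ve m$. We apply Lemma \ref{l.bc} to $q(g_j\,x\cdot\nu_j)$. As $b_L$ is periodic under a lattice of rank $N-1$ in $\Sigma_{\nu_j}$, this gives
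\[
\sigma_{b_L}(\nu_j)\le\int_\RR\big(\bar b_j(s/L)+g_j^2\big)W(q(g_js))\,ds .
\]
Since $\int_\RR W(q(g_js))\,ds=c_W/(2g_j)$, Fatou's lemma yields
\[
\limsup_{L\to\infty}\sigma_{b_L}(\nu_j)\le\gamma(\nu_j)+c_W\ve m/\sqrt\theta .
\]
Both $\sigma_{b_L}$ and $\gamma$ are norms bounded by $c_W\sqrt m\,|\cdot|$, so they are even and $c_W\sqrt m$-Lipschitz. Together with \eqref{e.low}, this lets us fix $L$ such that $|\sigma_{b_L}-\gamma|\le C(\mu)\ve$ on $\Sph$.

\textbf{Step D:} restoring the law. Let $\mu_*$ be the restriction of $\mu/\alpha$ to $[\theta,\theta_1]$, and let $m_*\le\theta_1$ be its mean. For $0\le j\le J$, set
\[
t_j:=\frac{m-b|_{A_j}}{m-m_*},\qquad\mu_j:=(1-t_j)\mu+t_j\mu_* .
\]
We have $0\le t_j\le1$ for $j\ge1$, and $-\alpha\le t_0\le0$ by \eqref{e.tau}. Since $\alpha\mu_*\le\mu$, each $\mu_j$ is a probability measure. Its mean is $b|_{A_j}$. Moreover $\sum_j|A_j|t_j=0$, and so $\sum_j|A_j|\mu_j=\mu$.

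Divide $\TT^N$ into cubes of side $1/n$. On each intersection of such a cube with some $A_j$ that has positive measure, let $a_n$ be a measurable function with normalized distribution $\mu_j$. Then $a_n$ has law $\mu$, and $a_n-b$ has zero integral on every cube. Hence $a_n(\cdot/L)\rightharpoonup b_L$ weakly-$*$. By Lemma \ref{l.weak}, the surface tension of $a_n(\cdot/L)$ is within $2C(\mu)\ve$ of $\gamma$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.opt}(ii)]
All pairs lie in the stated region, by Lemmas \ref{l.MM}, \ref{l.lambda}, \ref{l.bc} and \ref{l.upper}. Conversely, let $(s,l)$ be in the region, and put $S:=(s/c_W)^2$. Define
\[
(A,B):=\begin{cases}\big((l/c_W)^2,\ (l/c_W)^2\big)&\text{if }l\le c_W\sqrt\Theta,\\ \big(\Theta,\ (c_W\Theta/l)^2\big)&\text{otherwise.}\end{cases}
\]
In both cases $\theta\le B\le A\le\Theta$, $A\ge S$, and $l=c_WA/\sqrt B$.

Fix $\ve\in(0,\theta)$. Take continuous $1$-periodic functions $f$ and $\chi$ on $\RR$ such that $B\le f\le A$, $f(0)=B$, $\av f\ge A-\ve$, and $0\le\chi\le1$, with $\chi=1$ on $[-\frac18,\frac18]$ and $\chi=0$ on $[\frac38,\frac58]$. For $n,L\in\mathbb N$, let
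\[
a(x):=\chi(x_N/L)\,f(nx_1)+\big(1-\chi(x_N/L)\big)S,\qquad\nu:=e_N .
\]

By Lemma \ref{l.weak}, $\sigma_a\to\sigma_{\bar a}$ as $n\to\infty$, where $\bar a$ is obtained by replacing $f$ with $\av f$. Since $\bar a\ge S-\ve$, we have $\sigma_{\bar a}(\nu)\ge c_W\sqrt{S-\ve}$. Lemma \ref{l.bc}, applied to $q(\sqrt S(x_N-L/2))$, gives $\limsup_{L\to\infty}\sigma_{\bar a}(\nu)\le s$.

In the slab $\{|x_N|\le L/8\}$ we have $a\ge B$, with equality on the planes $\{nx_1\in\ZZ\}$. One can reach $\Sigma_\nu$ by moving horizontally to such a plane and then vertically. Hence, in this slab,
\[
\sqrt B\,|x_N|\le|h_\nu(x)|\le\sqrt B\,|x_N|+\sqrt\Theta/n .
\]
By \eqref{e.h}, the contribution to $\lambda_a(\nu)$ from outside the slab tends to $0$ as $L\to\infty$, uniformly in $n$. Letting first $n\to\infty$ and then $L\to\infty$, we get $\lambda_a(\nu)\to c_W\av f/\sqrt B$. As $\ve\to0$, the pair $(\sigma_a(\nu),\lambda_a(\nu))$ therefore approaches $(s,l)$.
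\end{proof}

\appendix
\section{Modifying the Boundary Conditions}

For profiles that approach the wells exponentially fast, a single cut-off restores the boundary condition in \eqref{e.sigma}.

\begin{lemma}\label{l.bc}
Let $u:\RR^N\to[-1,1]$ be Lipschitz, and suppose that for some $C,c>0$,
\[
|u(x)-\operatorname{sign}(x\cdot\nu)|+|\nabla u(x)|\le Ce^{-c|x\cdot\nu|}\quad\text{a.e.}
\]
Then there are $u_T\in\mathcal C(TQ_\nu)$ with $|u_T|\le1$ and $u_T=u$ in $(T-2)Q_\nu$, such that
\[
D(u_T;TQ_\nu\setminus(T-2)Q_\nu)\le E(u_T;TQ_\nu\setminus(T-2)Q_\nu)=O(T^{N-2}).
\]
In particular, $\sigma(\nu)\le\liminf_{T\to\infty}T^{1-N}E(u;TQ_\nu)$.
\end{lemma}

\begin{proof}
Let $\eta(x):=\min\{1,\dist(x,\RR^N\setminus TQ_\nu)\}$ and $u_T:=\eta u+(1-\eta)u_\nu$. Then $u_T$ satisfies the same exponential bound as $u$, with a constant independent of $T$. So its energy density is at most $Ce^{-2c|x\cdot\nu|}$, whose integral over the shell is $O(T^{N-2})$. The inequality $D\le E$ follows from \eqref{e.square}.
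\end{proof}

\end{document}
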